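# Class field theory for arbitrary quasilocal fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper determines the norm groups of all quasilocal fields. Chipchakov [1] attached class fields, in general nonabelian, to the norm groups of a strictly quasilocal field with a Henselian discrete valuation. We show that neither the valuation nor strictness is needed, if a class field is understood as the smallest extension with a given norm group. Moreover, quasilocal fields are the only fields whose finite separable extensions all carry such a theory. The correspondence comes from a reciprocity law with values in a Galois module of Brauer classes. In [1], the degree of a class field also equals the index of its norm group. We find when this is so, and show that it can fail for a strictly quasilocal field with Brauer group $\mathbb Q/\mathbb Z$.

A field $K$ is *primarily quasilocal* (PQL) if every cyclic extension $F/K$ embeds in every central division $K$-algebra of index divisible by $[F:K]$. It is *strictly* PQL if, in addition, $\mathrm{Br}(K)_p\ne0$ whenever $K$ has a cyclic extension of prime degree $p$. It is *(strictly) quasilocal* if all its finite extensions are (strictly) PQL. Here $A_p$ denotes the $p$-component of an abelian group $A$, and ${}_nA$ its $n$-torsion.

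Unless stated otherwise, algebraic extensions of $K$ are taken in a fixed separable closure, whose Galois group is $G_K$. For a finite extension $R/K$, we write $N(R/K)$ for the norm group and $R_{\rm ab}$ for the maximal abelian subextension. The set of these norm groups is $\mathrm{Nr}(K)$. A *class field* of $U\in\mathrm{Nr}(K)$ is a finite extension $\mathrm{cl}(U)$ such that, for every finite extension $R/K$,
$$N(R/K)\subseteq U\iff \mathrm{cl}(U)\text{ embeds in }R\text{ over }K.$$
It has norm group $U$ and is unique up to $K$-isomorphism. We call it *exact* if $[\mathrm{cl}(U):K]=(K^*:U)$. The class fields of [1] are exact.

The closest earlier results are Chipchakov's. Besides the fields of [1], he obtained exact class fields for formally real quasilocal fields [3]. He developed the theory of abelian extensions of PQL-fields [2], and proved that $N(R/K)=N(R_{\rm ab}/K)$ for a quasilocal field whose Brauer group maps onto those of its finite extensions [4, Theorem 1.1]. This includes the fields with a class formation studied by Neukirch and Perlis [10]. He also showed that this equality can fail over quasilocal fields for Galois extensions with any nonnilpotent group [4, Theorem 1.2]. To our knowledge, no description of $\mathrm{Nr}(K)$ was available for a general quasilocal, or even strictly quasilocal, field.

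**Theorem 1.1.** *Let $K$ be a quasilocal field. Then:*

(i) *Every $U\in\mathrm{Nr}(K)$ has a class field, and this field is a compositum of extensions of prime power degrees.*

(ii) *If $U_1,U_2\in \mathrm{Nr}(K)$, then $U_1\cap U_2$ and $U_1U_2$ lie in $\mathrm{Nr}(K)$. Class fields $\Phi_U$, $U\in\mathrm{Nr}(K)$, can be chosen so that always $\Phi_{U_1\cap U_2}=\Phi_{U_1}\Phi_{U_2}$ and $\Phi_{U_1U_2}=\Phi_{U_1}\cap\Phi_{U_2}$.*

*Conversely, a field is quasilocal if all its finite separable extensions satisfy* (i) *and* (ii).

For each prime $p$, let $E_p$ be the maximal Galois extension of $K$ of degree prime to $p$, and let $\Delta_p=G(E_p/K)$. Define the discrete $G_K$-modules
$$X=\bigoplus_p\mathrm{Hom}(G_{E_p},\mathbb Q_p/\mathbb Z_p),\qquad B=\bigoplus_p\mathrm{Br}(E_p)_p.$$
The action on $X_p$ and $B_p$ factors through $\Delta_p$. Cyclic algebras give a pairing $X\times K^*\to B$, written $(\chi,a)$, which is equivariant in $\chi$. Let $Y^\perp\subseteq K^*$ be the annihilator of $Y\subseteq X$. Let $X^+$ be the largest submodule of $X$ all of whose simple subquotients embed in $B$.

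**Theorem 1.2.** *Let $K$ be a quasilocal field. Then:*

(i) *The map $Y\mapsto Y^\perp$ is a lattice anti-isomorphism from the finite submodules of $X^+$ onto $\mathrm{Nr}(K)$.*

(ii) *For each such $Y$, the pairing induces an isomorphism $K^*/Y^\perp\cong\mathrm{Hom}_{G_K}(Y,B)$, and $[\mathrm{cl}(Y^\perp):K]=|Y|$.*

(iii) *If $\mathrm{char}(K)\nmid n$ and $B_p\neq0$ for every prime $p\mid n$, then $K^{*n}$ is an intersection of norm groups. In particular, it is a norm group if its index is finite.*

For a local field, $B=\mathbb Q/\mathbb Z$ and $X^+$ is the character group of $G_K$, so that (i) and (ii) reduce to the classical theory. The next result concerns the finer assertions of [1].

**Theorem 1.3.** (i) *The norm groups of all finite separable extensions of a field $K$ have exact class fields if and only if $K$ is quasilocal and $\mathrm{Br}(L)$ embeds in $\mathbb Q/\mathbb Z$ for every finite separable $L/K$.*

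(ii) *Suppose that this holds, and let $U\in \mathrm{Nr}(K)$. Then every subgroup of $K^*$ including $U$ is a norm group, and $\mathrm{cl}(U)/K$ is abelian if and only if $\mathrm{Br}(K)_p\ne0$ for every prime $p$ dividing $(K^*:U)$. If $K$ is also strictly PQL and $N(R/K)=U$, then $R$ contains exactly one copy of $\mathrm{cl}(U)$, and that copy includes $R_{\rm ab}$.*

(iii) *For a field $K$ with a Henselian discrete valuation, the following are equivalent:* (a) *$K$ is quasilocal;* (b) *every norm group of $K$ has a class field, and $\mathrm{Nr}(K)$ is closed under products;* (c) *every norm group of $K$ has an exact class field.*

Corollary 5.2 deduces Theorem 1.1 of [1] for Henselian valuations of any rank with totally indivisible value group. We do not revisit the comparison of norm groups with open subgroups in [1, Theorem 1.2 (iii)].

If $K$ is nonreal and quasilocal, then $B$ is divisible, and the Sylow pro-$p$-subgroups of $G_K$ act trivially on $B_p$. There are no other restrictions on $B$.

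**Theorem 1.4.** (i) *Let $F$ be a field and $D$ a divisible torsion discrete $G_F$-module such that, for each $p$, the Sylow pro-$p$-subgroups of $G_F$ act trivially on $D_p$. Then $F$ has a nonreal quasilocal regular extension $K$ for which $B\cong D$ as $G_K$-modules.*

(ii) *There exist a strictly quasilocal field $K$ with $\mathrm{Br}(K)\cong\mathbb Q/\mathbb Z$ and a norm group $U$ of index $5$ in $K^*$ such that $25$ divides $[R:K]$ whenever $N(R/K)=U$.*

Thus Theorem 1.1 of [1], read with its own definition of a class field, is false without the valuation.

Section 2 collects preliminaries, and Section 3 establishes the reciprocity law. Class fields are constructed in Section 4, which proves Theorems 1.1 and 1.2 (i), (ii). Section 5 contains the proofs of Theorems 1.2 (iii) and 1.3, and Section 6 that of Theorem 1.4.

## 2. Preliminaries

Let $\Delta$ be a profinite group of order prime to $p$.

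(2.1) (i) Taking $\Delta$-invariants is exact on discrete $\mathbb Z_{(p)}[\Delta]$-modules.

(ii) In the category of $p$-primary discrete $\Delta$-modules, divisible modules are injective. Every module is the direct sum of its isotypic components, that is, of the largest submodules whose simple subquotients all have one given isomorphism type.

Part (i) follows by averaging. For divisible $D$, it shows that $\mathrm{Hom}(-,D)^\Delta$ is exact on finite modules, and Zorn's lemma gives injectivity. The decomposition follows from Maschke's theorem by lifting central idempotents. In particular, $X=X^+\oplus X^-$, where no submodule of $X^-$ has a nonzero homomorphism to $B$.

When $p$ is fixed, we put $C(L)=\mathrm{Hom}(G_L,\mathbb Q_p/\mathbb Z_p)$, and write $C(R/L)$ for the kernel of the restriction $C(L)\to C(R)$. We use the following standard facts; see [7] and [13] for (i)–(iii).

(2.2) (i) For a finite extension $F/L$, $\mathrm{cor}\circ\mathrm{res}$ is multiplication by $[F:L]$. If $F/L$ is Galois, then $\mathrm{res}\circ\mathrm{cor}$ is the sum of the conjugates. An algebraic extension of degree prime to $p$ preserves the orders and indices of $p$-primary Brauer classes. If it is Galois, it identifies $\mathrm{Br}(L)_p$ with the invariant $p$-primary classes.

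(ii) $\mathrm{cor}_{F/L}(\mathrm{res}\,\chi,b)=(\chi,N_{F/L}b)$ and $\mathrm{cor}_{F/L}(\psi,a)=(\mathrm{cor}\,\psi,a)$ for $\chi\in C(L)$, $\psi\in C(F)$, $a\in L^*$, $b\in F^*$.

(iii) If $F/L$ is the cyclic extension defined by $\chi$, then $a\mapsto(\chi,a)$ induces $L^*/N(F/L)\cong\mathrm{Br}(F/L)$. Also, every $G(F/L)$-invariant element of $\mathrm{Br}(F)$ comes from $\mathrm{Br}(L)$, since $H^3(G(F/L),F^*)=0$.

(iv) If $L$ contains a primitive $p$-th root of unity or $\mathrm{char}(L)=p$, then ${}_p\mathrm{Br}(L)$ is generated by cyclic algebras of degree $p$ ([8]; [7, Ch. 9]).

(v) If $L$ has a cyclic extension of degree $p$, and $p>2$ or $L$ is nonreal, then $L$ has a $\mathbb Z_p$-extension [15, Theorem 2].

Consider the following condition on a field $K$.

$(Q_p)$ For every separable algebraic $L/K$, each cyclic extension of $L$ of degree $p$ splits ${}_p\mathrm{Br}(L)$.

By passage to direct limits, it suffices to check this for finite $L/K$. The next three lemmas are essentially due to Chipchakov ([5] and [2, Section 3]). We include short proofs.

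**Lemma 2.1.** *Let $K$ satisfy $(Q_p)$, let $L/K$ be separable algebraic, and let $F/L$ be cyclic of degree $p$. Then $\mathrm{cor}:\mathrm{Br}(F)_p\to\mathrm{Br}(L)_p$ is injective, $G(F/L)$ acts trivially on $\mathrm{Br}(F)_p$, and $\mathrm{res}:\mathrm{Br}(L)_p\to\mathrm{Br}(F)_p$ is surjective. Restriction divides the order of each nonzero $p$-primary class by exactly $p$.*

*Proof.* If the kernel of cor is nonzero, the $p$-group $G(F/L)$ fixes a nonzero element $b$ of it. By (2.2) (iii), $b=\mathrm{res}(a)$ with $a\in\mathrm{Br}(L)_p$. Then $pa=\mathrm{cor}(b)=0$, so $b=0$ by $(Q_p)$, a contradiction. Since cor is injective and constant on orbits, the action is trivial. Hence res is surjective. Finally, $\mathrm{res}(a)$ has the same order as $\mathrm{cor}(\mathrm{res}(a))=pa$. ∎

**Lemma 2.2.** *A field $K$ is quasilocal if and only if it satisfies $(Q_p)$ for all $p$. This is the case if $N(F_1/L)N(F_2/L)=L^*$ whenever $L/K$ is finite separable and $F_1\ne F_2$ are cyclic extensions of $L$ of the same prime degree.*

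*Proof.* By (2.2) (i) and (iv), $(Q_p)$ holds provided that, over each finite $L/K$, every cyclic extension $F$ of degree $p$ splits every class $(\chi,a)$ with $\chi$ of order $p$. This is clear if $K$ is quasilocal. Assume instead the condition on norms. We may suppose that the field $F_1$ of $\chi$ differs from $F$. Let $F_2$ be a third extension of $L$ of degree $p$ in $FF_1$. Then $a\in N(F_1/L)N(F_2/L)\subseteq N(FF_1/F)$, so $F$ splits $(\chi,a)$.

Now let $K$ satisfy every $(Q_p)$. We first show that $K(t^{1/\ell})$ does too, where $\ell=\mathrm{char}(K)>0$ and $t\in K\setminus K^\ell$. Its finite separable extensions have the form $L(t^{1/\ell})$ with $L/K$ separable. The map $\mathrm{Br}(L)\to\mathrm{Br}(L(t^{1/\ell}))$ is surjective, and its kernel consists of the classes $(\chi,t)$ with $\ell\chi=0$ [7, Ch. 9]. So only $p=\ell$ needs attention.

Let $F/L$ be cyclic of degree $p$, and suppose that $pa=(\chi,t)$ with $p\chi=0$. By Artin–Schreier theory and the surjectivity of the trace, $\chi=\mathrm{cor}\,\psi$ for some $\psi\in{}_pC(F)$. Lemma 2.1 gives $\mathrm{res}_{F/L}(a)=(\psi,t)$, and this class is split by $F(t^{1/p})$, as required.

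Thus all finite extensions of $K$ inherit the conditions $(Q_p)$, and it remains to show that $K$ is PQL. Over the fixed field of a Sylow pro-$p$-subgroup, Lemma 2.1 shows that a class of order $p^m$ is split by a tower of $m$ cyclic extensions of degree $p$. Hence index equals exponent over $K$ and over its finite extensions. Let $D$ be a central division $K$-algebra and $F/K$ a cyclic extension of degree $n\mid\mathrm{ind}(D)$. Applying Lemma 2.1 along a tower of extensions of prime degrees, we get $\mathrm{ind}(D\otimes_K F)=\mathrm{ind}(D)/n$. This equality means that $F$ embeds in $D$. ∎

We refer to the situation where $p=2$ and $K$ is formally real as the *exceptional case*.

**Lemma 2.3.** *Let $K$ be quasilocal. Outside the exceptional case, $\mathrm{Br}(L)_p$ is divisible for every separable algebraic $L/K$. In the exceptional case, the positive elements of every ordered algebraic extension of $K$ are squares, and $X_2$, $B_2$ and the Sylow pro-$2$-subgroups of $G_K$ have order $2$.*

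*Proof.* Suppose that the case is not exceptional, and let $T$ be the fixed field of a Sylow pro-$p$-subgroup of $G_L$. If $T$ is separably closed, then $\mathrm{Br}(T)=0$. Otherwise, by (2.2) (v), $C(T)$ has a divisible subgroup containing a character $\chi$ of order $p$. By $(Q_p)$, each element of ${}_p\mathrm{Br}(T)$ has the form $(\chi,c)$, so it lies in the maximal divisible subgroup of $\mathrm{Br}(T)_p$. That subgroup is a direct summand, so $\mathrm{Br}(T)_p$ is divisible. Thus each $a\in\mathrm{Br}(L)_p$ becomes divisible by $p$ over a finite extension of degree prime to $p$. Corestriction gives $a\in p\,\mathrm{Br}(L)_p$.

In the exceptional case, a positive nonsquare in an ordered algebraic extension would give a formally real quadratic extension splitting the quaternion algebra $(-1,-1)$, which is impossible. The fixed field of a Sylow pro-$2$-subgroup is formally real, so it has two square classes. The subgroup is therefore procyclic. As it contains an involution, it has order $2$. Its fixed field is real closed and of odd degree over $E_2$, so $X_2$ and $B_2$ have order at most $2$. They contain the character of $E_2(\sqrt{-1})$ and the class $(-1,-1)$, respectively. ∎

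## 3. The reciprocity law

In this section $K$ is quasilocal, $p$ is fixed, and $E=E_p$. The group $G_E$ is topologically generated by the Sylow pro-$p$-subgroups of $G_K$. Hence each of its finite quotients is generated by its Sylow $p$-subgroups. This is the reason for passing to $E$.

**Lemma 3.1.** *Outside the exceptional case, $\mathrm{cor}_{L/E}:\mathrm{Br}(L)_p\to B_p$ is bijective for every finite $L/E$.*

*Proof.* By Lemma 2.3 and (2.2) (i), all corestrictions between the groups $\mathrm{Br}(L)_p$ are surjective. So it suffices to prove injectivity when $L/E$ is Galois.

Let $P$ be a Sylow $p$-subgroup of $G(L/E)$. Lemma 2.1, applied along a tower from $L^P$ to $L$, shows that $\mathrm{Br}(L^P)_p\to\mathrm{Br}(L)_p$ is surjective. Thus $P$ acts trivially on $\mathrm{Br}(L)_p$. These subgroups generate $G(L/E)$, so the whole group acts trivially. Therefore $\mathrm{res}_{L/E}\circ\mathrm{cor}_{L/E}$ is multiplication by $[L:E]$ on the divisible group $\mathrm{Br}(L)_p$, and $\mathrm{res}_{L/E}$ is surjective.

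If $a\in B_p$ and $\mathrm{cor}(\mathrm{res}(a))=0$, then $|P|a=0$. Lemma 2.1, applied along the same tower, gives $\mathrm{res}(a)=0$. ∎

For finite extensions $E\subseteq L\subseteq R$, put $A(R/L)=(L^*/N(R/L))\otimes\mathbb Z_{(p)}$, and define
$$\rho_{R/L}:A(R/L)\to C(R/L)^\vee:=\mathrm{Hom}(C(R/L),B_p),\qquad \rho_{R/L}(a)(\chi)=\mathrm{cor}_{L/E}(\chi,a).$$
The next proposition is an explicit form, over $E$, of the reciprocity and norm limitation theorems of [2] and [4]. Its proof is the usual dévissage of class field theory.

**Proposition 3.2.** *The map $\rho_{R/E}$ is bijective for every finite $R/E$.*

*Proof.* Consider first the exceptional case. If $G_R$ contains an involution, then $[R:E]$ is odd by Lemma 2.3, and both groups are trivial. Otherwise $G_R$ has odd order, so $\sqrt{-1}\in R$ and all norms are positive. The positive elements of $E$ form a $2$-divisible group. Hence both groups have order $2$, and $\rho_{R/E}(-1)\neq0$.

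Outside the exceptional case we prove that every $\rho_{R/L}$ is bijective. For $L\subseteq F\subseteq R$, (2.2) (ii) and the divisibility of $B_p$ give a commutative diagram with exact rows, whose vertical arrows are the maps $\rho$:
$$\begin{array}{ccccccc}
A(R/F)&\xrightarrow{N_{F/L}}&A(R/L)&\to&A(F/L)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
C(R/F)^\vee&\longrightarrow&C(R/L)^\vee&\to&C(F/L)^\vee&\to&0.
\end{array}\tag{3.1}$$

Suppose that $G(R/L)$ is a $p$-group, and argue by induction on its order. For order $p$, the assertion follows from (2.2) (iii), $(Q_p)$ and Lemma 3.1. In general, choose $F/L$ cyclic of degree $p$, and $\sigma\in G(R/L)$ inducing a generator of $G(F/L)$. The outer arrows of (3.1) are bijective, so $\rho_{R/L}$ is surjective.

An element $a$ of its kernel has the form $N_{F/L}(b)$, where $\rho_{R/F}(b)$ vanishes on the image of $C(R/L)$. Since $G(F/L)$ is cyclic, every $\sigma$-invariant character of $G(R/F)$ extends to $G(R/L)$. So this image is the kernel of $\sigma-1$ on $C(R/F)$. As $B_p$ is divisible and $\rho_{R/F}$ is surjective, there is $c\in F^*$ with
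$$\rho_{R/F}(b)=\rho_{R/F}(c)\circ(\sigma-1)=\rho_{R/F}(\sigma^{-1}(c)/c).$$
The second equality holds because $\mathrm{cor}_{F/L}$ is $\sigma$-invariant. Thus $b=\sigma^{-1}(c)/c$ in $A(R/F)$, and $a$ is trivial.

Next let $R/L$ be any Galois extension, and let $F$ be the fixed field of a Sylow $p$-subgroup. Then $A(F/L)$ and $C(F/L)$ are trivial, so $\rho_{R/L}$ is surjective by (3.1). Let $a\in L^*$ represent an element of its kernel. For $\psi\in C(R/F)$ we have $\mathrm{cor}\,\psi\in C(R/L)$, so $\mathrm{cor}_{F/E}(\psi,a)=\mathrm{cor}_{L/E}(\mathrm{cor}\,\psi,a)=0$. Hence $a$ is trivial in $A(R/F)$. Taking norms, $a^{[F:L]}$ is trivial in $A(R/L)$, and therefore so is $a$.

Finally, for arbitrary $F/L$, apply (3.1) with $R$ the Galois closure of $F/L$. ∎

We now descend to $K$. For a finite extension $R/K$, let $X(R)=\bigoplus_pX(R)_p$, where $X(R)_p$ is the largest $G_K$-submodule of $X_p$ contained in $C(RE_p/E_p)$. The order of $X(R)_p$ divides $[RE_p:E_p]$, which divides $[R:K]$. Thus $X(R)$ is finite, of order dividing $[R:K]$. Put $X^+(R)=X(R)\cap X^+$.

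**Theorem 3.3.** *For every finite $R/K$, the pairing induces an isomorphism*
$$K^*/N(R/K)\cong\mathrm{Hom}_{G_K}(X^+(R),B).$$
*In particular, $N(R/K)=X^+(R)^\perp$.*

*Proof.* Fix $p$ and write $R\otimes_KE=\prod_jR_j$. Up to $E$-isomorphism, the $R_j$ are the $G_K$-conjugates of $RE$. Hence $X(R)_p=\bigcap_jC(R_j/E)$.

Let $M/E$ be a finite extension containing all $R_j$. By Proposition 3.2, the image of $N(R_j/E)$ in $A(M/E)\cong C(M/E)^\vee$ is the annihilator of $C(R_j/E)$. The sum of these annihilators is the annihilator of $X(R)_p$, and $C(M/E)^\vee\to X(R)_p^\vee$ is surjective. Both facts follow from the divisibility of $B_p$, or in the exceptional case from $|X_2|=2$. We obtain an exact sequence of discrete $\Delta_p$-modules
$$(R\otimes_KE)^*\otimes\mathbb Z_{(p)}\xrightarrow{\ N\ }E^*\otimes\mathbb Z_{(p)}\longrightarrow\mathrm{Hom}(X(R)_p,B_p)\longrightarrow0.$$
Taking invariants is exact by (2.1) (i), and commutes with localization. This gives
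$$(K^*/N(R/K))\otimes\mathbb Z_{(p)}\cong\mathrm{Hom}_{G_K}(X(R)_p,B_p).$$
Since $K^*/N(R/K)$ has finite exponent, we may sum over $p$. The summand $X(R)\cap X^-$ contributes nothing. ∎

## 4. Existence and uniqueness of class fields

The following lemma holds for any field $K$.

**Lemma 4.1.** *One can attach to each finite submodule $Y\subset X$ an extension $\Phi(Y)/K$ of degree $|Y|$ so that:*

(i) *$\Phi(Y)$ embeds in a finite extension $R/K$ if and only if $Y\subseteq X(R)$;*

(ii) *$\Phi(Y_1+Y_2)=\Phi(Y_1)\Phi(Y_2)$ and $\Phi(Y_1\cap Y_2)=\Phi(Y_1)\cap\Phi(Y_2)$;*

(iii) *$X(\Phi(Y))=Y$.*

*Proof.* Fix $p$, and let $\widetilde E$ be the maximal abelian pro-$p$-extension of $E_p$. Put $\Gamma=G(\widetilde E/K)$ and $V=G(\widetilde E/E_p)$, so that $X_p$ is the character group of $V$. By the profinite Schur–Zassenhaus theorem [11, Section 2.3], $\Gamma=V\rtimes H$ for a closed subgroup $H\cong\Delta_p$, which we fix. For a finite submodule $Y\subset X_p$, its annihilator $V_Y$ is open in $V$ and normal in $\Gamma$. Let $\Phi(Y)$ be the fixed field of $V_YH$. Its degree is $|Y|$.

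The field $\Phi(Y)$ embeds in $R$ if and only if the image $J$ of $G_R$ in $\Gamma/V_Y=(V/V_Y)\rtimes H$ is conjugate to a subgroup of $H$. This is equivalent to $J\cap(V/V_Y)=1$. Indeed, such a $J$ is the graph of a continuous $1$-cocycle on a closed subgroup of $H$ with values in $V/V_Y$, and this cocycle is a coboundary because the orders are coprime. Now $J\cap(V/V_Y)$ is the image of $G_{RE_p}$. It is trivial exactly when $Y\subseteq C(RE_p/E_p)$, that is, when $Y\subseteq X(R)$.

For general $Y$, let $\Phi(Y)$ be the compositum of the fields $\Phi(Y_p)$. Their degrees are pairwise coprime, so the compositum is their tensor product. This gives the degree and (i).

The first formula in (ii) follows from $V_{Y_1}H\cap V_{Y_2}H=V_{Y_1+Y_2}H$. For the second, put $L=\Phi(Y_1)\cap\Phi(Y_2)$, which contains $\Phi(Y_1\cap Y_2)$. The inequality $[\Phi(Y_1)\Phi(Y_2):L]\le[\Phi(Y_1):L][\Phi(Y_2):L]$ gives
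$$[L:K]\le|Y_1||Y_2|/|Y_1+Y_2|=|Y_1\cap Y_2|,$$
so equality holds. Finally, $X(\Phi(Y))$ includes $Y$ by (i), and has order dividing $[\Phi(Y):K]=|Y|$. ∎

*Proof of Theorems 1.1* (i), (ii) *and 1.2* (i), (ii). Let $Y\subset X^+$ be a finite submodule. Theorem 3.3 and Lemma 4.1 (iii) give
$$N(\Phi(Y)/K)=Y^\perp,\qquad K^*/Y^\perp\cong\mathrm{Hom}_{G_K}(Y,B).$$
By Theorem 3.3, every norm group arises in this way. For a submodule $Z\subseteq Y$, the isomorphism identifies $Z^\perp/Y^\perp$ with $\mathrm{Hom}_{G_K}(Y/Z,B)$. This group is nonzero if $Z\ne Y$, since a simple quotient of $Y/Z$ embeds in $B$.

Apply this to $Y=Y_1+Y_2$, for which $Y^\perp=Y_1^\perp\cap Y_2^\perp$. We see that $Y_1^\perp\subseteq Y_2^\perp$ if and only if $Y_2\subseteq Y_1$. Also, $Y/(Y_1\cap Y_2)\cong Y/Y_1\oplus Y/Y_2$ yields $(Y_1\cap Y_2)^\perp=Y_1^\perp Y_2^\perp$. This proves Theorem 1.2 (i).

For each finite $R/K$ and each finite submodule $Y\subset X^+$, we now have
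$$N(R/K)\subseteq Y^\perp\iff Y\subseteq X^+(R)\iff\Phi(Y)\text{ embeds in }R.$$
So $\Phi(Y)$ is a class field of $Y^\perp$. Setting $\Phi_{Y^\perp}=\Phi(Y)$, we obtain the remaining assertions from Lemma 4.1. ∎

**Lemma 4.2.** *Suppose that every norm group of a field $L$ has a class field. Suppose also that $\mathrm{Nr}(L)$ is closed under products, or that all these class fields are exact. Then $N(R_1/L)N(R_2/L)=L^*$ for any nonisomorphic separable extensions $R_1,R_2$ of $L$ of the same prime degree $p$.*

*Proof.* The product $U$ is a norm group under either hypothesis. Indeed, in the exact case each $N(R_j/L)$ has index $1$ or $p$, so $U$ is $L^*$ or $N(R_1/L)$. The class field of $U$ embeds in both $R_1$ and $R_2$. It is therefore $L$, and $U=L^*$. ∎

Lemmas 4.2 and 2.2 prove the converse in Theorem 1.1. This argument is a variant of the one for [2, Proposition 3.6].

## 5. Proofs of Theorems 1.2 (iii) and 1.3

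*Proof of Theorem 1.2* (iii). We may assume that $n=p^m>1$. Given $a\in K^*\setminus K^{*n}$, it suffices to find $\chi\in{}_nX$ with $(\chi,a)\ne0$. The $X^+$-component of $\chi$ then generates a finite module $Y$ with $K^{*n}\subseteq Y^\perp$ and $a\notin Y^\perp$. In the exceptional case $a$ is negative, and the nonzero element of $X_2$ will do.

Otherwise put $E=E_p$, $\mu=\mu_n$, $M=E(\mu)$ and $\mathcal G=G(M/E)$. As $E/K$ has degree prime to $p$, we have $a\notin E^{*n}$.

Suppose that $a\notin M^{*n}$. Its Kummer character $\chi_a\in C(M)$ is nonzero, and $\mathrm{Br}(M)_p\neq0$ by Lemma 3.1. By $(Q_p)$ and (2.2) (iii), there is $c\in M^*$ with $(\chi_a,c)\ne0$. Then $(\chi_c,a)=-(\chi_a,c)\neq0$. By Lemma 3.1 and (2.2) (ii), we may take $\chi=\mathrm{cor}_{M/E}\chi_c$.

Suppose now that $a\in M^{*n}$. For a finite $(\mathbb Z/n)[\mathcal G]$-module $W$, put $W'=\mathrm{Hom}(W,\mu)$. The cup product defines a natural map
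$$\theta_W:H^2(E,W')\to\mathrm{Hom}(W^{\mathcal G},B_p).$$
If $W$ is free of rank one, Shapiro's lemma identifies $\theta_W$ with $\mathrm{cor}:{}_n\mathrm{Br}(M)\to{}_nB_p$, which is bijective. Every $W$ embeds in a free module of finite rank, and $B_p$ is divisible. Hence $\theta_W$ is always surjective.

Take the exact sequence $0\to\mu\to I\to W\to0$, where $I=\mathrm{Map}(\mathcal G,\mu)$ is free of rank one. The nonzero class of $a$ in $H^1(E,\mu)$ vanishes in $H^1(E,I)=H^1(M,\mu)$. So it equals $\delta w$, for some $w\in W^{\mathcal G}$ outside the image of $I^{\mathcal G}$. Choose $f:W^{\mathcal G}\to B_p$ vanishing on that image, with $f(w)\ne0$, and write $f=\theta_W(x)$.

As $\theta_I$ is injective, $x$ vanishes in $H^2(E,I')$. The dual sequence $0\to W'\to I'\to\mathbb Z/n\to0$ gives $x=\delta\chi$ with $\chi\in H^1(E,\mathbb Z/n)$. Then
$$(\chi,a)=\pm\,\chi\cup\delta w=\pm\,\delta\chi\cup w=\pm f(w)\ne0.\qquad∎$$

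*Proof of Theorem 1.3* (i) *and* (ii). Assume that exact class fields exist over all finite extensions of $K$. Then $K$ is quasilocal by Lemmas 4.2 and 2.2. If $\mathrm{Br}(L)_p\neq0$, some finite extension $L'/L$ of degree prime to $p$ has a cyclic extension $F$ of degree $p$. The group ${}_p\mathrm{Br}(L)$ embeds in ${}_p\mathrm{Br}(L')\cong L'^*/N(F/L')$, which has order at most $p$ by exactness. Hence $\mathrm{Br}(L)$ embeds in $\mathbb Q/\mathbb Z$.

Conversely, let $K$ be quasilocal, and let every $\mathrm{Br}(L)$ embed in $\mathbb Q/\mathbb Z$. These hypotheses pass to finite extensions, so it suffices to consider $K$ itself. They imply that $|{}_pB|\le p$. If $B_p\ne0$, then $B_p\cong\mathbb Q_p/\mathbb Z_p$, or we are in the exceptional case. The group $\Delta_p$ acts on $B_p$ through a character $\psi_p:\Delta_p\to\mathbb Z_p^*$ of order dividing $p-1$. It acts on $X^+_p$ through the same character, because a group of order prime to $p$ acts trivially on a finite $p$-primary module whose composition factors are trivial.

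Consequently, every subgroup of a finite submodule $Y\subset X^+$ is a submodule, and $\mathrm{Hom}_{G_K}(Y,B)$ is the full character group of $Y$. By Theorem 1.2, $U=Y^\perp$ has index $|Y|=[\Phi(Y):K]$, and every subgroup including $U$ has the form $Z^\perp$ with $Z\subseteq Y$. This proves (i) and the first assertion of (ii).

In the notation of Lemma 4.1, $H$ acts on $V/V_{Y_p}$ through $\psi_p^{-1}$. So, for $Y_p\ne0$, the field $\Phi(Y_p)$ is abelian over $K$ if $\psi_p=1$, and is not normal otherwise. As $\mathrm{Br}(K)_p=B_p^{\Delta_p}$, the condition $\psi_p=1$ means that $\mathrm{Br}(K)_p\ne0$. This proves the criterion for $\mathrm{cl}(U)$ to be abelian.

Assume also that $K$ is strictly PQL, and let $F/K$ be finite abelian. Restricting the $p$-primary characters of $G(F/K)$ to $G_{E_p}$, for all $p$, gives a submodule $Z\subseteq X(F)$ of order $[F:K]$ with trivial action. Hence $F=\Phi(Z)$. Strictness gives $Z\subset X^+$, so $F$ is a class field. Applied to $F=R_{\rm ab}$, this shows that every copy $\Lambda\subseteq R$ of $\mathrm{cl}(U)$ includes $R_{\rm ab}$.

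Let $\Lambda'\subseteq R$ be another copy, and let $\Lambda_p\subseteq\Lambda$ and $\Lambda_p'\subseteq\Lambda'$ be the corresponding copies of $\Phi(Y_p)$. They are the fixed fields of two conjugates $H_1$ and $uH_1u^{-1}$ of $H$ in $\Gamma/V_{Y_p}$, where $u\in V/V_{Y_p}$. The intersection of these subgroups is the centralizer of $u$ in $H_1$, and it contains the image of $G_R$.

If $u\ne1$, it follows that $\psi_p(G_R)=1$. The cyclic extension defined by $\psi_p$ then lies in $R_{\rm ab}\subseteq\Lambda$. So the image of $G_\Lambda$, which lies in $H_1$, also centralizes $u$. Thus $\Lambda'_p\subseteq\Lambda$ in all cases, and $\Lambda'=\Lambda$. ∎

**Remark 5.1.** For a single quasilocal field $K$, all class fields are exact if and only if $|\mathrm{Hom}_{G_K}(S,B)|=|S|$ for every simple submodule $S\subseteq X^+$. This follows from Theorem 1.2 (ii) and (2.1) (ii), by passing to composition factors.

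*Proof of Theorem 1.3* (iii). Theorem 1.1 gives (a)⇒(b). We assume (b) or (c), and show that $K$ satisfies the conditions of Theorem 1.3 (i). This yields both (a) and (c). Let $v$ be the normalized valuation, $\pi$ a uniformizer and $k$ the residue field.

First, $k$ is nonreal. Otherwise $K$ has an ordering with $\pi>0$, and all norms from $K(\sqrt{-1})$ and $K(\sqrt{-\pi})$ are positive. This contradicts Lemma 4.2.

Second, $k$ is perfect. Let $\mathrm{char}(k)=p>0$. For $j=1,2$, let $R_j=K(\theta_j)$, where $\theta_j$ is a root of $T^p+\pi^jT+\pi$. These extensions are separable and totally ramified, and their differents are generated by $p\theta_j^{p-1}+\pi^j$. The normalized value of this element is $p$ for $j=1$ and exceeds $p$ for $j=2$, so $R_1\not\cong R_2$. Both norm groups lie in the group generated by $(-1)^p\pi$ and the units with residue in $k^{*p}$. Lemma 4.2 gives $k^*=k^{*p}$.

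Third, any two extensions of $k$ of the same degree $n$ are isomorphic. Let $R_1,R_2$ be their unramified lifts. Both norm groups lie in $U_n=v^{-1}(n\mathbb Z)$, and under (c) they equal $U_n$. Under either hypothesis, therefore, their product is a norm group contained in $U_n$. Its class field $\Lambda$ embeds in both $R_j$, and $n\mid[\Lambda:K]$ because $\pi^{[\Lambda:K]}\in U_n$. Hence $R_1\cong\Lambda\cong R_2$.

So subgroups of equal order are conjugate in every finite quotient of $G_k$. Let $S$ be a nontrivial Sylow pro-$p$-subgroup of $G_k$. It is torsion-free, as $k$ is nonreal. Its image $P$ in any sufficiently large finite quotient has an element of order $p^3$. Hence all subgroups of $P$ of order $p^2$ or $p^3$ are cyclic. A finite $p$-group with no noncyclic subgroup of order $p^2$ is cyclic or generalized quaternion, and the latter has a noncyclic subgroup of order $8$. Thus $P$ is cyclic and $S\cong\mathbb Z_p$.

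It follows that $\mathrm{cd}(G_k)\le1$, so all finite extensions of the perfect field $k$ have trivial Brauer group. Let $L/K$ be finite with residue field $l$. Witt's theorem, in the Henselian form of [12], gives $\mathrm{Br}(L)\cong\mathrm{Hom}(G_l,\mathbb Q/\mathbb Z)$. This group embeds in $\mathbb Q/\mathbb Z$, since the Sylow subgroups of $G_l$ are procyclic.

Under this isomorphism, scalar extension is restriction of characters multiplied by the ramification index. A cyclic extension of $L$ of degree $p$ is either totally ramified or the unique unramified cyclic extension of that degree. In both cases it splits ${}_p\mathrm{Br}(L)$. By Lemma 2.2, $K$ is quasilocal. ∎

**Corollary 5.2.** *Let $K$ be a quasilocal field with a Henselian valuation $v$ such that $v(K)\ne pv(K)$ for every prime $p$. Then $K$ has exact class fields, and Theorem 1.3 (ii) applies to it. If $K$ is strictly quasilocal, then for every $n$ not divisible by the residue characteristic, $K^{*n}$ has finite index and all subgroups including it are norm groups.*

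*Proof.* The hypotheses of the first sentence pass to finite extensions $L/K$. By [6, Theorem 1.1 and Corollary 5.3], they imply that $\mathrm{Br}(L)$ embeds in $\mathbb Q/\mathbb Z$. So Theorem 1.3 (i) and (ii) apply.

Let $p$ differ from the residue characteristic, and let $R=K(\theta)$, where $\theta^p\in K$ and $v(\theta^p)\notin pv(K)$. Each element of $R^*$ is the product of an element of $K^*$, a power of $\theta$ and a principal unit. By Hensel's lemma, $N(R/K)\subseteq\langle N_{R/K}\theta\rangle K^{*p}$. Exactness gives $(K^*:K^{*p})\le p^2$, so $K^{*n}$ has finite index.

Since $p$ divides the order of $G_K$, strictness gives $\mathrm{Br}(L)_p\ne0$ for some finite $L/K$. Hence $B_p\ne0$, by Lemmas 3.1 and 2.3. Now apply Theorems 1.2 (iii) and 1.3 (ii). ∎

## 6. Proof of Theorem 1.4

Chipchakov [4] realized every divisible torsion group as the Brauer group of a quasilocal field, by iterating transfers of function fields of Severi–Brauer varieties. We carry out an equivariant version of his construction. It rests on the following known fact ([9]; see also [4, Proposition 2.8], where it is credited to Fein, Saltman and Schacher).

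(6.1) Let $T'/T$ be finite separable, and let $W$ be the Weil restriction to $T$ of a Severi–Brauer variety of class $c\in\mathrm{Br}(T')$. Then the kernel of $\mathrm{Br}(T)\to\mathrm{Br}(T(W))$ is generated by $\mathrm{cor}_{T'/T}(c)$.

By induction, the kernel for a finite product of such varieties is generated by the corestrictions attached to the factors.

*Proof of Theorem 1.4* (i). We may replace $F$ by a regular extension, and so assume that $F$ has a $\mathbb Z_p$-extension for every $p$. For example, following [14], let $\widehat{\mathbb Z}$ permute indeterminates indexed by $\coprod_n\mathbb Z/n$, and take the fixed field.

Let $\Omega_p$ be the maximal Galois extension of $F$ of degree prime to $p$, and put $\Theta_p=G(\Omega_p/F)$. By (2.1) (ii), $D_p$ is an injective $p$-primary $\Theta_p$-module. A *marked field* will mean a regular extension $L/F$ together with $\Theta_p$-equivariant surjections
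$$\varphi_p:\mathrm{Br}(L\Omega_p)_p\to D_p$$
for all $p$. A *marked extension* is a regular extension of marked fields compatible with these maps. The union of a chain of marked extensions is a marked extension.

*Marked fields exist.* Let $Z\cong\mathbb Q_p/\mathbb Z_p$ be the character group of a $\mathbb Z_p$-extension of $F$. The semisimple module ${}_pD$ embeds in
$$I_p=\bigoplus_iZ\otimes\mathbb Z[G(F_i/F)]$$
for a suitable family of finite Galois extensions $F_i=F(\alpha_i)\subseteq\Omega_p$. By (2.1) (ii), this embedding extends to $D_p$, and it remains injective there.

Adjoin to $F$ an indeterminate $t_i$ for each index $i$ and each $p$, and call the resulting field $L_0$. Define an equivariant map $I_p\to\mathrm{Br}(L_0\Omega_p)_p$ by sending $\chi\otimes\tau$, in the $i$-th summand, to $(\chi,t_i-\tau\alpha_i)$. This map is injective. Indeed, if $\chi$ has order $p^m$ and $(\chi,\prod(t_i-\tau\alpha_i)^{e_{i,\tau}})=0$, then the product is a norm from a constant field extension of degree $p^m$. So $p^m$ divides every $e_{i,\tau}$. Thus $D_p$ embeds in $\mathrm{Br}(L_0\Omega_p)_p$, and by injectivity it is a direct summand. The projections mark $L_0$.

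*Splitting one class.* Let $L$ be marked. Call a class $a\in\mathrm{Br}(M)_p$ *null* if $M/L\Omega_p$ is finite separable and $\varphi_p(\mathrm{cor}_{M/L\Omega_p}a)=0$. We claim that some marked extension $L'/L$ has the property that $M\otimes_LL'$ splits $a$.

Choose a finite Galois extension $L_1/L$ in $L\Omega_p$ and a finite separable $M_1/L_1$ such that $M=M_1\otimes_{L_1}L\Omega_p$ and $a$ comes from some $a_1\in\mathrm{Br}(M_1)_p$. Let $W$ be the Weil restriction to $L$ of a Severi–Brauer variety of class $a_1$, and put $L'=L(W)$. This is a regular extension of $L$. As $W_{M_1}$ maps to the Severi–Brauer variety, $M_1\otimes_LL'$ splits $a_1$.

For any prime $q$, write $M_1\otimes_LL\Omega_q=\prod_jT_j$. By (6.1), the kernel of $\mathrm{Br}(L\Omega_q)\to\mathrm{Br}(L'\Omega_q)$ is generated by the corestrictions of the images of $a_1$ in the groups $\mathrm{Br}(T_j)$. These classes are $p$-primary. For $q=p$ they are the $\Theta_p$-conjugates of $\mathrm{cor}_{M/L\Omega_p}a$, because $L_1/L$ is Galois and contained in $L\Omega_p$. So every $\varphi_q$ vanishes on the $q$-component of the kernel. By the injectivity of $D_q$, it extends equivariantly to $\mathrm{Br}(L'\Omega_q)_q$. This proves the claim.

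*Passing to the limit.* Null classes stay null in marked extensions, since corestriction commutes with regular base change. By transfinite induction, every marked field therefore has a marked extension that splits all its null classes. Iterate this countably many times, starting from $L_0$, and let $K$ be the union. Every null class of $K$ comes from a null class at one of these stages, and so is zero. Hence:

(6.2) $\varphi_p\circ\mathrm{cor}_{M/K\Omega_p}$ is injective on $\mathrm{Br}(M)_p$ for every finite separable $M/K\Omega_p$.

In particular, $\varphi_p$ is an isomorphism, and corestrictions between such fields $M$ are injective on $p$-components. If $M'/M$ has degree $p$ and $pa=0$, then $\mathrm{cor}(\mathrm{res}_{M'/M}a)=0$, so $M'$ splits $a$. Thus $K\Omega_p$ satisfies $(Q_p)$. So does $K$, by (2.2) (i), because $K\Omega_p/K$ is Galois of degree prime to $p$. By Lemma 2.2, $K$ is quasilocal.

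The field $E_p$ attached to $K$ is a union of finite extensions $M/K\Omega_p$ of degree prime to $p$. For each of them, $\mathrm{cor}\circ\mathrm{res}$ is bijective and cor is injective on $p$-components, so res is bijective. Therefore $B_p\cong\mathrm{Br}(K\Omega_p)_p\cong D_p$ equivariantly. As $B_2$ is divisible, $K$ is nonreal by Lemma 2.3. ∎

*Proof of Theorem 1.4* (ii). The symmetric group $\mathfrak S_3$ acts on the lattice $\mathcal L=\{x\in\mathbb Z^3:x_1+x_2+x_3=0\}$. The module $S=\mathcal L/5\mathcal L$ is absolutely simple and self-dual, of order $25$. Take a field $F$ of characteristic zero with a Galois extension $M/F$ whose group is $S\rtimes\mathfrak S_3$. For a cardinal $m\ge1$, apply part (i) to
$$D=\mathbb Q/\mathbb Z\ \oplus\ (\mathcal L\otimes\mathbb Q_5/\mathbb Z_5)^{(m)},$$
with trivial action on the first summand.

Then $\mathrm{Br}(K)=B^{G_K}\cong\mathbb Q/\mathbb Z$. A finite extension $L/K$ splits only a subgroup of finite exponent. Hence $\mathrm{Br}(L)_p\ne0$ for all $L$ and $p$, and $K$ is strictly quasilocal.

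By regularity, $G(MK/K)=S\rtimes\mathfrak S_3$. The image of $G_{E_5}$ in this group is $S$. The characters of $S$ therefore form a submodule $Y\cong S$ of $X^+$. By Theorem 1.2, $U=Y^\perp$ is a norm group with
$$K^*/U\cong\mathrm{Hom}_{G_K}(S,D)\cong\mathbb F_5^{(m)},\qquad[\mathrm{cl}(U):K]=25.$$
Taking $m=1$ proves the assertion. ∎

**Remark 6.1.** The same fields show that the other conclusions of Theorem 1.3 (ii) on overgroups and on copies of $\mathrm{cl}(U)$ also need a hypothesis. For $m=2$, the class field of $U$ is exact, but no group strictly between $U$ and $K^*$ is a norm group, since $Y$ is simple. For infinite $m$, the norm group $U$ has infinite index.

For any $m$, let $R\subset MK$ be the fixed field of a transposition, so that $[R:K]=75$. Then $X(R)$ is the sum of $Y$ and the sign module of order $3$, which does not embed in $B$. Hence $N(R/K)=U$. The class field of $U$ is the fixed field of $\mathfrak S_3$. A transposition fixes five elements of $S$, and so lies in five conjugates of $\mathfrak S_3$. Thus $R$ contains five different copies of $\mathrm{cl}(U)$.
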